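\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{cite}

\DeclareMathOperator{\cas}{cas}
\DeclareMathOperator{\Wr}{Wr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Universality of the two dimensional Toda lattice with one self-consistent source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every real continuous function of $(n,x,y)$ is a locally uniform limit of solutions of the two
dimensional Toda lattice equation with a single self-consistent source. The approximating solutions are
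Casoratian multi-solitons, nonsingular on all of $\Z\times\R^2$. They come from an $m$-fold Darboux
transformation in which a whole matrix of constants is varied while only one source is added. Smooth functions
are approximated in every H\"older norm with exponent less than $1$ in $y$, and this is sharp. On $2N+2$
consecutive sites every smooth function solves the equation with $N$ suitable sources, whereas on $2N+3$ sites
the solutions with $N$ sources are nowhere dense in $C^1$.
\end{abstract}

\section{Introduction}

Soliton equations with self-consistent sources, which go back to Mel'nikov \cite{Mel83,Mel87}, couple an
integrable equation to eigenfunctions of one of its Lax operators. For the two dimensional Toda lattice (2dTL)
\cite{UT}, such a system and its determinant solutions were found by source generation in \cite{HW,WHG}. Liu,
Zeng and Lin \cite{LZL} derived it as the first member of an extended hierarchy, together with a Lax
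representation.

Let us recall their setting. For a function $f$ of $n\in\Z$ write $f^{(k)}(n)=f(n+k)$. Let $\Lambda$ be the
shift operator and $\Delta=\Lambda-1$. Given $q(n,x,y)$, put
\[
u=q_x,\qquad v=\exp(q-q^{(-1)}),\qquad B=\Lambda+u .
\]
The 2dTL with $N$ self-consistent sources (2dTLSCS) is
\begin{subequations}\label{scs}
\begin{align}
q_{xy}&=v-v^{(1)}-\sum_{i=1}^N(w_iw_i^*)_x,\label{scs-q}\\
w_{i,x}&=w_i^{(1)}+uw_i,\qquad i=1,\ldots,N,\label{scs-w}\\
w^*_{i,x}&=-w_i^{*(-1)}-uw_i^*.\label{scs-adj}
\end{align}
\end{subequations}
The sign in front of the sum can be absorbed into $w_i^*$. We have chosen it to match the Lax pair
\begin{equation}\label{lax}
\psi_x=B(\psi),\qquad \psi_y=v\psi^{(-1)}+\sum_{i=1}^Nw_i\Delta^{-1}(w_i^*\psi).
\end{equation}
As noted in \cite{LZL}, the system of \cite{HW,WHG} is equivalent to (\ref{scs}). With our sign, the
substitution is $(x,y)\to(-y,-x)$, $(w_i,w_i^*)\to(e^qw_i^*,e^{-q}w_i)$. So our results apply to that system
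as well.

The main tool of \cite{LZL} is a Darboux transformation (DT) with variation of constants. From $m$ pairs
$f_j,g_j$ of solutions of (\ref{lax}) one forms $h_j=f_j+a_j(y)g_j$, and the Casoratian of $h_1,\ldots,h_m$
gives a solution with $N+m$ sources. Later work carried this idea to the dressing method for the extended KP
hierarchy \cite{LLJZ}. Sources were also obtained from binary DTs, for the discrete KP equation in \cite{DL}
and for a large class of matrix equations, including the 2dTL, in \cite{CDM}. Quasideterminant solutions of
the non-Abelian 2dTLSCS are given in \cite{NA}. All these works construct families of exact solutions. As far as
we know, it has not been determined how large the resulting set of fields $q$ is, or how it depends on the
number of sources.

We show that one source already gives a dense set of fields. \emph{Every real continuous function on
$\Z\times\R^2$ is a locally uniform limit of Casoratian soliton solutions of (\ref{scs}) with $N=1$, each of
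which is nonsingular on all of $\Z\times\R^2$} (Theorem \ref{thm:dense} and Corollary \ref{cor}). In particular
these solitons approximate every solution with any number of sources. For smooth functions the approximation
holds with any number of $x$-derivatives and with any H\"older exponent $\mu<1$ in $y$. Thus (\ref{scs}) is
universal for approximation on compact sets, a property reminiscent of Rubel's differential equation
\cite{Rubel}.

At $\mu=1$ the number of sources matters, and we find the exact threshold. Every smooth function on $2N+2$
consecutive sites satisfies the equations there with $N$ suitable sources (Theorem \ref{thm:interp}). On
$2N+3$ sites the solutions with $N$ sources are nowhere dense as soon as $q_y$ is also required to converge
(Theorem \ref{thm:rigid}).

Several ingredients are borrowed. For binary DTs, Chvartatskyi, Dimakis and M\"uller-Hoissen \cite{CDM} observed
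that the number of sources is the rank of the derivative of the varied matrix. Our Theorem \ref{thm:DT} is the
Casoratian counterpart, proved with dual functions as in \cite{OS,LLJZ}. Nonsingular 2dTL solitons from matrices
with nonnegative minors are studied in \cite{MB,BW}. Lemma \ref{lem:cheb} is a classical fact about Chebyshev
systems \cite{KS}; see \cite{Karp} for related links between Wronskians and total positivity. The oscillations
in Lemma \ref{lem:osc} are a simple instance of convex integration \cite{Gromov}, or of path approximation by
oscillatory controls \cite{SL}. The main new step in the density proof is Proposition \ref{prop:static}, which
realizes an arbitrary field, up to a small error, inside the family of totally positive Casoratians.

The paper is arranged as follows. Section \ref{sec:DT} gives an $m$-fold DT in which the number of new sources
is independent of $m$. Section \ref{sec:sol} applies it to obtain nonsingular solitons. Section \ref{sec:dense}
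proves that those with one source are dense. Section \ref{sec:count} determines the number of sources needed in
$C^1$. All functions are real, and smooth in $x,y$ unless stated otherwise. A dot denotes $d/dy$.

\section{Darboux transformation with a matrix of varied constants}\label{sec:DT}

\subsection{Casoratians and dual functions}

We call a solution of (\ref{scs-w}) an \emph{eigenfunction} and a solution of (\ref{scs-adj}) an \emph{adjoint
eigenfunction}. No equation in $y$ is implied. Since $(w_iw_i^*)_x=\Delta(w_iw_i^{*(-1)})$, equation
(\ref{scs-q}) can be written as
\begin{equation}\label{cons}
u_y=-\Delta(v+s),\qquad s=\sum_{i=1}^Nw_iw_i^{*(-1)}.
\end{equation}

Let $h_1,\ldots,h_m$ be eigenfunctions whose Casoratian
\[
\tau=\cas(h_1,\ldots,h_m)=\det\big(h_j^{(k-1)}\big)_{k,j=1}^m
\]
is positive. Define the operator $\D=\sum_{k=0}^m\sigma_k\Lambda^k$ and the dual functions $h_j^*$ by
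\begin{equation}\label{Ddef}
\D(\psi)=\frac{\cas(h_1,\ldots,h_m,\psi)}{\tau},\qquad
h_j^*=(-1)^{m-j}\frac{\cas^{(1)}(h_1,\ldots,\hat h_j,\ldots,h_m)}{\tau^{(1)}},
\end{equation}
where the hat marks an omitted entry. Then $\sigma_m=1$, $\sigma_0=(-1)^m\tau^{(1)}/\tau$ and $\D(h_j)=0$. For a
vector $F=(F_1,\ldots,F_m)$ put $\la F\ra=\sum_jF_jh_j^{*(-1)}$. Cramer's rule gives the first of the relations
\begin{equation}\label{dual}
\la h^{(k)}\ra=\delta_{k,m-1}\quad(0\le k\le m-1),\qquad
\la h^{(m)}\ra=-\sigma_{m-1},\qquad \la h^{(-1)}\ra=-1/\sigma_0^{(-1)}.
\end{equation}
The other two follow from $\D(h_j)=0$ and its shift by $-1$.

The next lemma contains the $x$-part of the ordinary DT \cite{MS}.

\begin{lemma}\label{lem:x}
Let $\tilde q=q+\log(\tau^{(1)}/\tau)$. Then
\[
\tilde u=u^{(m)}-\Delta\sigma_{m-1},\qquad \tilde v=v\sigma_0/\sigma_0^{(-1)}.
\]
The operator $\D$ maps eigenfunctions for $q$ to eigenfunctions for $\tilde q$, and each $h_j^*$ is an adjoint
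eigenfunction for $\tilde q$.
\end{lemma}

\begin{proof}
Put $U=u^{(m)}-\Delta\sigma_{m-1}$. The operator $\D_x+\D B-(\Lambda+U)\D$ contains only
$\Lambda^0,\ldots,\Lambda^{m-1}$ and annihilates every $h_j$. Since $\tau\ne0$, it vanishes. Its $\Lambda^0$
coefficient gives $U=u+\sigma_{0,x}/\sigma_0=\tilde u$. This proves the assertions about $\tilde u$ and $\D$. The
formula for $\tilde v$ is immediate.

By (\ref{dual}), the sum $\sum_jh_j^{(k)}h_j^*$ equals $\delta_{km}$ for $1\le k\le m$, and equals
$-\sigma_{m-1}^{(1)}$ for $k=m+1$. Differentiating in $x$, and using (\ref{dual}) once more, we get for
$1\le k\le m$
\begin{align*}
\sum_jh_j^{(k)}h^*_{j,x}&=-\delta_{k,m-1}+\delta_{km}\big(\sigma_{m-1}^{(1)}-u^{(m)}\big),\\
\sum_jh_j^{(k)}h_j^{*(-1)}&=\delta_{k,m-1}-\delta_{km}\sigma_{m-1}.
\end{align*}
Hence $\sum_jh_j^{(k)}\big(h^*_{j,x}+h_j^{*(-1)}+\tilde uh_j^*\big)=0$ for $1\le k\le m$. Since
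$\tau^{(1)}\neq0$, each bracket vanishes.
\end{proof}

\subsection{An $m$-fold DT which adds $r$ sources}

The expression $\Delta^{-1}(w_i^*h_j)$ in (\ref{lax}) stands for a solution $\Omega_{ij}$ of the compatible
system
\begin{equation}\label{pot}
\Delta\Omega_{ij}=w_i^*h_j,\qquad \Omega_{ij,x}=w_i^{*(-1)}h_j .
\end{equation}

\begin{theorem}\label{thm:DT}
Let $(q,w_i,w_i^*)$ solve (\ref{scs}) with $N\ge0$ sources. Let $h_1,\ldots,h_m$ and $g_1,\ldots,g_r$ be
eigenfunctions, with $\tau>0$. Suppose that
\begin{equation}\label{defect}
h_{j,y}=vh_j^{(-1)}+\sum_{i=1}^Nw_i\Omega_{ij}+\sum_{l=1}^r\alpha_{jl}(y)g_l
\end{equation}
for some functions $\alpha_{jl}(y)$ and some solutions $\Omega_{ij}$ of (\ref{pot}). Then
$\tilde q=q+\log(\tau^{(1)}/\tau)$ and
\begin{subequations}\label{newsrc}
\begin{alignat}{3}
\tilde w_i&=\D(w_i),\qquad&\tilde w_i^*&=-\sum_j\Omega_{ij}^{(1)}h_j^*,\qquad&&i=1,\ldots,N,\\
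\tilde w_{N+l}&=\D(g_l),\qquad&\tilde w_{N+l}^*&=-\sum_j\alpha_{jl}h_j^*,\qquad&&l=1,\ldots,r,
\end{alignat}
\end{subequations}
solve (\ref{scs}) with $N+r$ sources.
\end{theorem}

\begin{proof}
Lemma \ref{lem:x} gives all the linear equations except those for $\tilde w_i^*$ with $i\le N$. For these, write
$\Omega_i=(\Omega_{i1},\ldots,\Omega_{im})$ and note that $\tilde w_i^{*(-1)}=-\la\Omega_i\ra$. By (\ref{dual})
and (\ref{pot}),
\begin{align*}
\tilde w^*_{i,x}+\tilde u\tilde w_i^*&=-w_i^*\sum_jh_j^{(1)}h_j^*+\la\Omega_i+w_i^*h\ra\\
&=-w_i^*\delta_{1m}+\la\Omega_i\ra+w_i^*\delta_{1m}=-\tilde w_i^{*(-1)}.
\end{align*}

It remains to verify (\ref{cons}). Differentiating $\D(h_j)=0$ in $y$ and using (\ref{dual}), we find
\[
\sigma_{m-1,y}=\la\D_y(h)\ra=-\la\D(h_y)\ra .
\]
We insert (\ref{defect}). Since
$\Omega_{ij}^{(k)}=\Omega_{ij}+\sum_{l=0}^{k-1}w_i^{*(l)}h_j^{(l)}$, the relations (\ref{dual}) give
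\begin{align*}
\la\D(vh^{(-1)})\ra&=v^{(m)}-v\sigma_0/\sigma_0^{(-1)}=v^{(m)}-\tilde v,\\
\la\D(w_i\Omega_i)\ra&=w_i^{(m)}w_i^{*(m-1)}+\D(w_i)\la\Omega_i\ra
=\big(w_iw_i^{*(-1)}\big)^{(m)}-\tilde w_i\tilde w_i^{*(-1)},\\
\sum_j\D(\alpha_{jl}g_l)h_j^{*(-1)}&=-\tilde w_{N+l}\tilde w_{N+l}^{*(-1)}.
\end{align*}
Therefore $\sigma_{m-1,y}=\tilde v+\tilde s-(v+s)^{(m)}$, and
\[
\tilde u_y=u_y^{(m)}-\Delta\sigma_{m-1,y}=-\Delta(\tilde v+\tilde s).\qedhere
\]
\end{proof}

The $m$-fold formula of \cite{LZL} is the case $h_j=f_j+a_j(y)g_j$, in which $r=m$ and
$\alpha_{jl}=\dot a_j\delta_{jl}$. We shall use $r=1$ with $m$ arbitrarily large.

\section{Nonsingular solitons for 2dTLSCS}\label{sec:sol}

Take $N=0$ and the trivial solution $q=\theta(x)+n\log c$, where $c>0$ and $\theta$ is any function whose
derivative has compact support. Then $u=\theta'$ and $v=c$. For every $p>0$ the Lax pair has the solution
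\[
e_p=p^n\exp\big(\theta(x)+px+cy/p\big).
\]
Fix numbers $0<z_m<\cdots<z_1<p_1<\cdots<p_M$ and an $m\times M$ matrix $b(y)$, and put
\begin{equation}\label{hdef}
h_j=(-1)^{j-1}e_{z_j}+\sum_{i=1}^Mb_{ji}(y)e_{p_i},\qquad
q[b]=\theta(x)+n\log c+\log\frac{\tau^{(1)}}{\tau}.
\end{equation}

A matrix is called \emph{totally positive} if all its minors are positive. We write $b_{S,I}$ for the submatrix
with rows $S$ and columns $I$, and give the empty minor the value $1$. For a finite set $J\subset\R$, let $V(J)$
be the product of $p'-p$ over all pairs $p<p'$ in $J$.

\begin{proposition}\label{prop:sol}
Suppose that $b(y)$ is totally positive for all $y\in\R$. Then
\begin{equation}\label{CB}
\tau=\sum_{|S|=|I|}\det b_{S,I}\;V(J)\prod_{p\in J}e_p>0,\qquad J=\{z_j:j\notin S\}\cup\{p_i:i\in I\}.
\end{equation}
Suppose also that $\dot b=\alpha\beta^T$, with smooth matrices $\alpha(y)$ and $\beta(y)$ of sizes $m\times r$
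and $M\times r$. Then $q[b]$ and
\[
w_l=\D\Big(\sum_i\beta_{il}e_{p_i}\Big),\qquad w_l^*=-\sum_j\alpha_{jl}h_j^*,\qquad l=1,\ldots,r,
\]
form a solution of (\ref{scs}) with $r$ sources which is smooth on $\Z\times\R^2$. Its fields $u$, $v$ and $1/v$
are bounded. For fixed $x,y$, we have $u\to\theta'$ and $v\to c$ exponentially as $n\to\pm\infty$.
\end{proposition}

\begin{proof}
Order the columns of the coefficient matrix of the $h_j$ as $z_m,\ldots,z_1,p_1,\ldots,p_M$, and consider the
maximal minor with columns $J$. If its first column is $z_j$, the only nonzero entry of that column is
$(-1)^{j-1}$, in row $j$. Expanding along it produces the factor $+1$ and does not move the rows above row $j$.
Repeating this, we see that the minor equals $\det b_{S,I}$. The Cauchy--Binet formula now gives (\ref{CB}).

We have $h_{j,y}=ch_j^{(-1)}+\sum_i\dot b_{ji}e_{p_i}$. So Theorem \ref{thm:DT} applies with
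$g_l=\sum_i\beta_{il}e_{p_i}$. All terms of (\ref{CB}) are positive. Hence $\tau^{(1)}/\tau$ and
$\tau_x/\tau-m\theta'$ are weighted means of the numbers $\prod_{p\in J}p$ and $\sum_{p\in J}p$ respectively,
which gives the bounds. Finally, the largest and the smallest value of $\prod_{p\in J}p$ are each attained by
exactly one $J$. That term dominates exponentially as $n\to+\infty$ or $n\to-\infty$.
\end{proof}

\begin{example}[Two arbitrary functions and one source]
Let $m=2$, $M=1$, $p=p_1$, and let $b_1(y),b_2(y)$ be any positive functions. With
$h_1=e_{z_1}+b_1e_p$ and $h_2=-e_{z_2}+b_2e_p$ we obtain
\begin{align*}
\tau&=(z_1-z_2)e_{z_1}e_{z_2}+b_1(p-z_2)e_{z_2}e_p+b_2(p-z_1)e_{z_1}e_p,\\
w&=\frac{(z_1-z_2)(p-z_1)(p-z_2)e_{z_1}e_{z_2}e_p}{\tau},\qquad
w^*=\frac{\dot b_1h_2^{(1)}-\dot b_2h_1^{(1)}}{\tau^{(1)}}.
\end{align*}
This is a resonant soliton with two arbitrary phases, both driven by the same source.
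\end{example}

\section{Density of the solitons with one source}\label{sec:dense}

Fix $R>0$ and let $K=[-R,R]^2$. We first approximate a given function $Q(n,x,y)$, for $0\le n\le m-1$ and
$(x,y)\in K$, by some $q[b]$ with no condition on $\dot b$. Afterwards we modify $b$ so that $\dot b$ has rank
at most one.

\subsection{Wronskians of exponential sums}

Here $\Wr$ denotes the Wronskian with respect to $x$.

\begin{lemma}[see \cite{KS}]\label{lem:cheb}
Let $\rho_1,\ldots,\rho_m$ be positive functions of $x$. Put $f_1=\rho_1$ and
\[
f_j(x)=\rho_1(x)\int_{x_0}^x\rho_2(s_2)\int_{x_0}^{s_2}\rho_3(s_3)\cdots\int_{x_0}^{s_{j-1}}\rho_j(s_j)\,
ds_j\cdots ds_2,\qquad 2\le j\le m.
\]
Then $\Wr(f_1,\ldots,f_n)=\rho_1^n\rho_2^{n-1}\cdots\rho_n$. The matrix $(f_j(\xi_i))$ is totally positive
whenever $x_0<\xi_1<\cdots<\xi_M$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. For $j\ge2$ we have $f_j=\rho_1\int_{x_0}^x\bar f_j$, where
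$\bar f_2,\ldots,\bar f_m$ are built in the same way from $\rho_2,\ldots,\rho_m$. Hence
$\Wr(f_1,\ldots,f_n)=\rho_1^n\Wr(\bar f_2,\ldots,\bar f_n)$, which proves the first claim.

Consider a minor with rows $j_1<\cdots<j_k$, and label its points $\xi_1<\cdots<\xi_k$. Divide the $i$-th column
by $\rho_1(\xi_i)$, and then subtract from each column the preceding one. If $j_1>1$, the result is the integral
of $\det(\bar f_{j_a}(s_i))$ over $\xi_{i-1}<s_i<\xi_i$, where $\xi_0=x_0$. If $j_1=1$, the first row becomes
$(1,0,\ldots,0)$, and we get the same integral with $a,i\geq2$. In both cases the result is positive by
induction.
\end{proof}

\begin{lemma}\label{lem:wr}
Let $Q$ be smooth, $k\ge0$ and $\varepsilon>0$. There exist $M\ge m$, numbers $0<p_1<\cdots<p_M$, a quadratic
polynomial $\chi(x)$ and a smooth $m\times M$ matrix $a(y)$, totally positive for all $y$, with the following
property. The functions
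\[
F_j=\sum_{i=1}^Ma_{ji}(y)e^{p_ix},\qquad W_n=\Wr(F_1,\ldots,F_n),\qquad W_0=1,
\]
satisfy $W_n>0$ on $K$ and
\[
\big\|\log(W_{n+1}/W_n)-\chi-Q(n,\cdot)\big\|_{C^k(K)}<\varepsilon,\qquad 0\le n\le m-1.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cheb}, with $y$ as a parameter, to $x_0=-R-2$, $\rho_1=e^{Q(0)}$ and
$\rho_j=e^{Q(j-1)-Q(j-2)}$ for $j\ge2$. Then
\[
\Wr(f_1,\ldots,f_n)=\exp\big(Q(0)+\cdots+Q(n-1)\big).
\]
As $\kappa\to\infty$,
\begin{equation}\label{gauss}
\sqrt{\kappa/\pi}\int_{-R-1}^{R+1}e^{-\kappa(x-\xi)^2}f_j(\xi,y)\,d\xi\longrightarrow f_j(x,y)
\quad\text{in }C^{k+m}(K).
\end{equation}
To see this, multiply $f_j$ by a cutoff in $\xi$ which is supported in $(-R-1,R+1)$ and equals $1$ for
$|\xi|\le R+\frac12$. For the truncated function, (\ref{gauss}) is the usual property of the heat kernel. The
remainder and its derivatives are bounded on $K$ by a polynomial in $\kappa$ times $e^{-\kappa/4}$.

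Fix a large $\kappa$. The Riemann sums $\bar F_j$ of the integrals in (\ref{gauss}), with nodes
$\xi_i=-R-1+i(2R+2)/M$ for $1\le i\le M$, converge in $C^{k+m}(K)$ as $M\to\infty$. So for large $\kappa$ and
$M$, the Wronskian $\Wr(\bar F_1,\ldots,\bar F_n)$ is positive on $K$, and its logarithm is within
$\varepsilon/2$ of $Q(0)+\cdots+Q(n-1)$ in $C^k(K)$.

Put $\chi=\kappa x^2+2\kappa(R+2)x$ and $F_j=e^\chi\bar F_j$. Then $F_j$ has the required form, with
\[
p_i=2\kappa(\xi_i+R+2),\qquad a_{ji}(y)=\frac{2R+2}{M}\sqrt{\kappa/\pi}\;e^{-\kappa\xi_i^2}f_j(\xi_i,y).
\]
This matrix is totally positive by Lemma \ref{lem:cheb}. The estimate follows from
$W_n=e^{n\chi}\Wr(\bar F_1,\ldots,\bar F_n)$.
\end{proof}

\subsection{From Wronskians to Casoratians}

The size of the determinant $W_n$ grows with $n$, while $\tau$ has fixed size. We let the $z_j$ tend to zero in
such a way that, at the site $n$, only the first $n$ rows of $a$ contribute to the leading term of $\tau$.

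\begin{proposition}\label{prop:static}
Let $Q$ be smooth, $k\ge0$ and $\varepsilon>0$. There exist $c,\theta,z_j,p_i$ as in Section \ref{sec:sol} and a
smooth matrix $b^0(y)$, totally positive for all $y$, such that
\[
\big\|q[b^0](n,\cdot)-Q(n,\cdot)\big\|_{C^k(K)}<\varepsilon,\qquad 0\le n\le m-1.
\]
\end{proposition}

\begin{proof}
Take $p_i,\chi,a$ from Lemma \ref{lem:wr}, with $\varepsilon/2$ in place of $\varepsilon$, and keep them fixed.
Define the constants
\[
t_j=m+1-j,\qquad\gamma_j=m-1+\frac{j}{m+1},\qquad A_n=V(\{t_j:j>n\})\prod_{j>n}t_j^n,
\]
for $1\le j\le m$ and $0\le n\le m$. For a small $\zeta>0$ put $z_j=\zeta t_j$, $c=\zeta^{m/(m+1)}$ and
\[
b^0_{ji}(y)=\frac{A_{j-1}}{A_j}\,\zeta^{\gamma_j}\,p_i^{-m}\,a_{ji}(y)\exp\Big(\frac{cy}{z_j}-\frac{cy}{p_i}\Big).
\]
This matrix is totally positive, because it arises from $a$ by positive scalings of rows and columns. Choose
$\theta$ so that $\theta=-\chi-\gamma_1\log\zeta$ on $[-R,R]$.

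All terms of (\ref{CB}) contain the factor $G=\zeta^{\sum\gamma_j}\exp\big(m\theta+cy\sum_j1/z_j\big)$, which
does not depend on $n$. After division by $G$, the term indexed by $(S,I)$ is
\[
\det a_{S,I}\;V(J)\prod_{j\in S}\frac{A_{j-1}}{A_j}\prod_{j\notin S}\zeta^{-\gamma_j}z_j^ne^{z_jx}
\prod_{i\in I}p_i^{n-m}e^{p_ix}.
\]
With $d=m-|S|$, we have
\[
V(J)=\zeta^{d(d-1)/2}\,V(\{t_j:j\notin S\})\,V(\{p_i:i\in I\})\prod_{i\in I}p_i^d\cdot(1+O(\zeta)).
\]
So this term is $\zeta^{E_n(S)}$ times a function which converges in $C^k(K)$ as $\zeta\to0$, where
\[
E_n(S)=\frac{d(d-1)}{2}+nd-\sum_{j\notin S}\gamma_j .
\]

We claim that for $0\le n\le m$, the minimum of $E_n(S)$ is attained only at $S=\{1,\ldots,n\}$. Since
$\gamma_j$ is strictly increasing, the initial segment is the unique minimizer among sets of a given size.
Moreover,
\[
E_n(\{1,\ldots,j-1\})-E_n(\{1,\ldots,j\})=m-j+n-\gamma_j=n+1-j-\frac{j}{m+1}.
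\]
This is positive for $j\le n$ and negative for $j>n$, which proves the claim.

For $S=\{1,\ldots,n\}$ we have $d=m-n$, so the factors $p_i^{d}$ and $p_i^{n-m}$ cancel. The constants combine to
$(A_0/A_n)A_n=A_0$. By the Cauchy--Binet formula, the remaining sum over $I$ is
\[
\sum_{|I|=n}\det a_{S,I}\,V(\{p_i:i\in I\})\prod_{i\in I}e^{p_ix}=W_n .
\]
Writing $E_n=E_n(\{1,\ldots,n\})$, we have shown that
\[
\tau(n)=G\,\zeta^{E_n}\big(A_0W_n+o(1)\big),\qquad 0\le n\le m,
\]
where $o(1)$ tends to zero in $C^k(K)$. A direct computation gives
\[
E_{n+1}-E_n=\gamma_{n+1}-n=\gamma_1-\frac{m}{m+1}\,n .
\]
By the choice of $c$ and $\theta$, all multiples of $\log\zeta$ cancel in (\ref{hdef}). Thus
\[
q[b^0](n,\cdot)=\log(W_{n+1}/W_n)-\chi+o(1),\qquad 0\le n\le m-1,
\]
and it suffices to take $\zeta$ small.
\end{proof}

Since $\dot b^0$ has $m$ rows, $q[b^0]$ is a solution with $m$ sources. We now replace them by a single source
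which oscillates rapidly in $y$.

\subsection{Reducing the number of sources to one}

\begin{lemma}\label{lem:osc}
Let $b^0(y)$ be smooth and totally positive for all $y$. For all large $\lambda$ there is a smooth matrix
$b^\lambda(y)$, totally positive for all $y\in\R$, such that:
\begin{enumerate}
\item $\dot b^\lambda=\alpha\beta^T$ with smooth column vectors $\alpha(y),\beta(y)$, and $\beta=0$ for
$|y|\ge R+1$;
\item $|b^\lambda-b^0|\le C/\lambda$ and $|\dot b^\lambda|\le C$ on $[-R,R]$, with $C$ independent of $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compose $b^0$ with a smooth function of $y$ which equals $y$ on $[-R,R]$ and is locally constant for
$|y|\ge R+1$. In this way we may assume that $\dot b^0$ is supported in $[-R-1,R+1]$. The range of $b^0$ is then
a compact subset of the open set of totally positive matrices. Put
\[
\alpha_j=2\cos(j\lambda y),\qquad\beta_i=\sum_{l=1}^m\dot b^0_{li}\cos(l\lambda y),\qquad
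b^\lambda(y)=b^0(0)+\int_0^y\alpha\beta^T\,dy'.
\]
Then
\[
\dot b^\lambda_{ji}-\dot b^0_{ji}=\sum_{l\ne j}\dot b^0_{li}\cos\big((j-l)\lambda y\big)
+\sum_l\dot b^0_{li}\cos\big((j+l)\lambda y\big).
\]
Every frequency on the right is a nonzero multiple of $\lambda$. One integration by parts gives
$|b^\lambda-b^0|\le C/\lambda$ on all of $\R$. Hence $b^\lambda$ is everywhere totally positive for large
$\lambda$. The other assertions are clear.
\end{proof}

Let $X=\{n_1,\ldots,n_2\}\times K$. For $k\ge0$ and $0\le\mu\le1$ define
\[
\|f\|_{k,\mu}=\max_{0\le l\le k}\left(\sup_X|\p_x^lf|+
\sup\frac{|\p_x^lf(n,x,y)-\p_x^lf(n,x,y')|}{|y-y'|^\mu}\right),
\]
where the last supremum is over $(n,x,y),(n,x,y')\in X$ with $y\neq y'$. In particular,
$\|f\|_{0,1}=\sup_X|f|+\sup_X|f_y|$.

\begin{theorem}[Universality of 2dTLSCS with one source]\label{thm:dense}
Let $Q$ be any smooth function on $\Z\times\R^2$, and let $k\ge0$, $\mu<1$ and $\varepsilon>0$. Then (\ref{scs})
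with $N=1$ has a solution $(q,w,w^*)$ such that
\[
\|q-Q\|_{k,\mu}<\varepsilon .
\]
It can be chosen among the Casoratian solitons of Proposition \ref{prop:sol}, with $m=n_2-n_1+1$. In particular
it is smooth on all of $\Z\times\R^2$, and $u$, $v$, $1/v$ are bounded. Moreover, $w=0$ for $|y|\ge R+1$.
\end{theorem}

\begin{proof}
A translation in $n$ preserves the family (\ref{hdef}), since it only rescales the rows and columns of $b$ by
positive numbers and adds a constant to $\theta$. So assume $n_1=0$. Proposition \ref{prop:static}, with $k+1$
in place of $k$, gives $b^0$ with $\|q[b^0]-Q\|_{k,\mu}<\varepsilon/2$. Keep $c,\theta,z_j,p_i$ fixed, and take
$b^\lambda$ from Lemma \ref{lem:osc}. By Proposition \ref{prop:sol}, $q[b^\lambda]$ is a solution with one
source and has all the stated global properties.

By (\ref{CB}), we can write $q[b](n,x,y)=\Psi_n(x,y,b(y))$, where $\Psi_n$ is smooth on the product of $\R^2$ and
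the set of totally positive matrices. Therefore $f=q[b^\lambda]-q[b^0]$ satisfies
\[
|\p_x^lf|\le C'/\lambda,\qquad|\p_y\p_x^lf|\le C'\qquad\text{on }X,\quad l\le k,
\]
with $C'$ independent of $\lambda$. Use the first bound when $|y-y'|\ge1/\lambda$ and the second otherwise. This
gives $\|f\|_{k,\mu}=O(\lambda^{\mu-1})$, which is less than $\varepsilon/2$ for large $\lambda$.
\end{proof}

\begin{corollary}\label{cor}
Every continuous function on $\Z\times\R^2$ is a locally uniform limit of fields $q$ of nonsingular soliton
solutions with one source. Every positive continuous function is a locally uniform limit of their fields $v$,
even if we require $\theta=0$.
\end{corollary}

\begin{proof}
Approximate the function by smooth ones on an increasing sequence of sets $X$ exhausting $\Z\times\R^2$, and
apply Theorem \ref{thm:dense}. Every positive continuous function has the form $\exp(Q-Q^{(-1)})$ with $Q$
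continuous, and $v$ does not depend on $\theta$.
\end{proof}

The theorem also rules out conservation laws of a natural kind. Suppose that
$\p_x\rho_1+\p_y\rho_2+\Delta\rho_3=0$ holds for all solutions with one source, where the $\rho_i$ are continuous
functions of finitely many shifts and $x$-derivatives of $q$. This identity passes to the limit in the sense of
distributions, so it holds for every smooth $q$. Without sources, $u_y+\Delta v=0$ is a nontrivial law of this
form.

\section{The number of sources needed in $C^1$}\label{sec:count}

\subsection{A linear system for the source matrix}

\begin{definition}
A smooth function $q$ on $\{0,\ldots,L+1\}\times K$ \emph{admits $N$ sources} if there are smooth functions
$w_i(1),\ldots,w_i(L+1)$ and $w_i^*(0),\ldots,w_i^*(L)$ on $K$, for $1\le i\le N$, such that (\ref{scs}) holds at
$n=1,\ldots,L$.
\end{definition}

The restriction of any solution with at most $N$ sources has this property. Introduce the row vector
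$f=e^{-q}(w_1,\ldots,w_N)$, the column vector $g=e^q(w_1^*,\ldots,w_N^*)^T$, and the functions
\[
\eta(n)=-q_y(n)+\int_{-R}^x\big(v(n)-v(n+1)\big)\,dx',\qquad 1\le n\le L .
\]
Then (\ref{scs}) at $n=1,\ldots,L$ is equivalent to
\begin{subequations}\label{fg}
\begin{gather}
f(n)_x=v(n+1)f(n+1),\qquad g(n)_x=-v(n)g(n-1),\label{fg-rec}\\
\big(f(n)g(n)\big)_x=\eta(n)_x .\label{fg-diag}
\end{gather}
\end{subequations}
Consequently the scalars $T(n,l)=f(n)g(l)$, for $1\le n\le l\le L$, satisfy
\begin{subequations}\label{T}
\begin{align}
T(n,l)_x&=v(n+1)T(n+1,l)-v(l)T(n,l-1),\qquad n<l,\label{T-off}\\
T(n,n)_x&=\eta(n)_x .
\end{align}
\end{subequations}
For given $v$ and $\eta$, this system is solved by quadratures, one diagonal after another. Let $\Theta$ be the
solution with $\Theta(n,n)=\eta(n)$ and with $\Theta(n,l)=0$ at $x=-R$ for $n<l$. Let $H_1,\ldots,H_d$, where
$d=L(L+1)/2$, be the solutions for $\eta=0$ whose values at $x=-R$ are the upper triangular matrix units. For
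fixed $y$, the general solution is
\begin{equation}\label{gen}
T=\Theta+\sum_{s=1}^dc_sH_s,\qquad c_s\in\R .
\end{equation}

\subsection{Exact interpolation on $2N+2$ sites}

\begin{theorem}\label{thm:interp}
Let $N\ge1$. Every smooth function $q$ on $\{0,\ldots,2N+1\}\times K$ admits $N$ sources.
\end{theorem}

\begin{proof}
Here $L=2N$. Let $H$ be the sum of those $H_s$ whose matrix units are at the positions $(n,n+N)$, $1\le n\le N$.
By (\ref{T}), $H(n,l)=0$ for $l-n<N$ and $H(n,n+N)=1$, identically on $K$. Put $T=\Theta+\lambda H$ and consider
the block
\[
Z=\big(T(n,l)\big)_{1\le n\le N<l\le2N}.
\]
The corresponding block of $H$ is unitriangular. So $Z$ is invertible on all of $K$ if the constant $\lambda$ is
large enough.

By (\ref{T-off}) we have $Z_x=Z_1+Z_2$, where
\[
Z_1(n,l)=v(n+1)T(n+1,l),\qquad Z_2(n,l)=-v(l)T(n,l-1).
\]
Define $N\times N$ matrices $\Phi$ and $\Gamma$ on $K$ by the linear equations
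\[
\Phi_x=Z_1Z^{-1}\Phi,\qquad\Gamma_x=\Gamma Z^{-1}Z_2,
\]
with $\Phi=Z$ and $\Gamma=1$ at $x=-R$. Both $Z$ and $\Phi\Gamma$ solve $Y_x=Z_1Z^{-1}Y+YZ^{-1}Z_2$, with the
same initial value. Hence
\begin{equation}\label{fact}
\Phi\Gamma=Z,\qquad\Phi_x\Gamma=Z_1,\qquad\Phi\Gamma_x=Z_2 .
\end{equation}
Let $f(1),\ldots,f(N)$ be the rows of $\Phi$, and let $g(N+1),\ldots,g(2N)$ be the columns of $\Gamma$. Since
$\Phi$ and $\Gamma$ are invertible, (\ref{fact}) shows that the equations (\ref{fg-rec}) hold among these
vectors. Use the remaining equations (\ref{fg-rec}) to define $f(N+1),\ldots,f(2N+1)$ and $g(N),\ldots,g(0)$.

Now $\tilde T(n,l)=f(n)g(l)$ satisfies (\ref{T-off}). By (\ref{fact}), it agrees with $T$ at $(N+1,l)$ for
$l\ge N+1$, and at $(n,N)$ for $n\le N$. Solving (\ref{T-off}) for $T(n+1,l)$ carries the agreement from row
$N+1$ to all later rows of the triangle $n\le l$. Solving it for $T(n,l-1)$ carries the agreement from column $N$
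to all earlier columns. Thus $f(n)g(n)=T(n,n)$ for $1\le n\le2N$, which gives (\ref{fg-diag}).
\end{proof}

\subsection{Rigidity on $2N+3$ sites}

\begin{theorem}\label{thm:rigid}
Let $N\ge0$, and let $X=\{0,\ldots,P-1\}\times K$ with $P\ge2N+3$. The functions which admit $N$ sources form a
nowhere dense subset of $C^\infty(X)$ for the norm $\|f\|_{0,1}=\sup_X|f|+\sup_X|f_y|$.
\end{theorem}

\begin{proof}
We use only the first $2N+3$ sites, so $L=2N+1$, and only the line $y=0$. We shall construct a continuous
function $\mathcal F$ on $C^\infty(X)$ which vanishes at every $q$ admitting $N$ sources, and which is nonzero on
a dense set.

\emph{Step 1: a determinant condition.} For an array $T$, let $\hat T$ be the square block with rows
$1,\ldots,N+1$ and columns $N+1,\ldots,2N+1$. It lies in the triangle $n\le l$ and has $e=(N+1)^2$ entries. If
$q$ admits $N$ sources, then $\hat T=(f(n)g(l))$ has rank at most $N$. Fix distinct points $x_1,\ldots,x_{d+1}$
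in $(-R,R)$. By (\ref{gen}), there are then real numbers $c_1,\ldots,c_d$ such that
\begin{equation}\label{sing}
\det\Big(\hat\Theta(x_r)+\sum_sc_s\hat H_s(x_r)\Big)=0,\qquad r=1,\ldots,d+1.
\end{equation}

\emph{Step 2: elimination of the $c_s$.} Regard $v$ and $\eta$ as independent elements of
$C[-R,R]^{L+1}$ and $C[-R,R]^L$. The entries of $\hat H_s(x_r)$ and $\hat\Theta(x_r)$ are finite sums of iterated
integrals. So they are continuous polynomial functions of $v$ and of $(v,\eta)$ respectively, and $\hat\Theta$ is
linear in $\eta$. Let $\mathcal A$ be the real algebra of functions of $v$ generated by $1$ and the entries of
all the $\hat H_s(x_r)$. Restriction to lines shows that $\mathcal A$ has no zero divisors, and that a nonzero
element of $\mathcal A$ cannot vanish on a nonempty open set. Let $\mathbb K$ be its field of fractions.

Let $U=(U_1,\ldots,U_{d+1})$ be matrices of size $N+1$ whose entries are independent indeterminates, and put
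\[
D_r(c)=\det\Big(U_r+\sum_sc_s\hat H_s(x_r)\Big).
\]
We claim that $D_1,\ldots,D_{d+1}$ have no common zero $c$ over the algebraic closure of $\mathbb K(U)$.
Otherwise each matrix $Y_r=U_r+\sum_sc_s\hat H_s(x_r)$ is singular, so its entries have transcendence degree at
most $e-1$ over $\mathbb K$. The field generated over $\mathbb K$ by $c$ and all the $Y_r$ then has
transcendence degree at most
\[
d+(d+1)(e-1)=(d+1)e-1.
\]
This is impossible, because that field contains the $(d+1)e$ entries of $U$.

By the Nullstellensatz, $1$ lies in the ideal generated by the $D_r$ in $\mathbb K(U)[c]$. Clearing denominators,
we obtain
\[
\mathcal R(v;U)=\sum_rG_r(v;U,c)D_r(c),\qquad 0\ne\mathcal R\in\mathcal A[U],\quad G_r\in\mathcal A[U,c].
\]
Define
\[
\mathcal F(q)=\mathcal R\big(v;\hat\Theta(x_1),\ldots,\hat\Theta(x_{d+1})\big),
\]
where $v$ and $\eta$ are computed from $q$ at $y=0$. This function is continuous for $\|\cdot\|_{0,1}$. By
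(\ref{sing}), it vanishes whenever $q$ admits $N$ sources.

\emph{Step 3: $\mathcal F$ is not identically zero.} Smooth positive $v$ are dense in an open set, so we can
choose one for which $\mathcal R(v;\cdot)$ is a nonzero polynomial. We show that, for this $v$, the linear map
$\eta\mapsto(\hat\Theta(x_r))_{r=1}^{d+1}$ is surjective on smooth $\eta$.

Fix $r$ and a position $(n_0,l_0)$ in the block. Take scalar functions $f(1)$ and $g(L)$ supported in a small
neighbourhood of $x_r$, and define the other $f(n)$ and $g(l)$ by (\ref{fg-rec}). Their values at $x_r$ depend in
an invertible triangular way on the derivatives of $f(1)$ and $g(L)$ at $x_r$. So we can arrange that
$f(n)=\delta_{nn_0}$ and $g(l)=\delta_{ll_0}$ at $x_r$. For $\eta(n)=f(n)g(n)$, uniqueness in (\ref{T}) gives
$\Theta(n,l)=f(n)g(l)$. This is a matrix unit at $x_r$ and vanishes at the other chosen points, which proves
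surjectivity.

Hence $\mathcal R$ takes a nonzero value for some smooth $(v,\eta)$ with $v>0$. Every such pair comes from a
smooth function $Q_*$ on $X$: one prescribes $Q_*$ at $y=0$ to obtain $v$, and then $\p_yQ_*$ to obtain $\eta$.
Thus $\mathcal F(Q_*)\ne0$.

\emph{Step 4: conclusion.} For any $Q\in C^\infty(X)$, the function $t\mapsto\mathcal F(Q+t(Q_*-Q))$ is real
analytic on $\R$ and is nonzero at $t=1$. It is therefore nonzero for arbitrarily small $t>0$. So the closed set
$\{\mathcal F=0\}$ has empty interior.
\end{proof}

With $N=1$, Theorem \ref{thm:rigid} shows that Theorem \ref{thm:dense} fails for $\mu=1$ on five or more sites.
Together, Theorems \ref{thm:interp} and \ref{thm:rigid} give an exact count on $P\ge3$ consecutive sites. The
least $N$ for which every smooth field admits $N$ sources is $\lceil P/2\rceil-1$. With fewer sources, the
admissible fields are not even dense in $C^1$.

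\section*{Conclusion}

The method of variation of constants reaches a dense set of fields with only one source, and it does so with
solitons that are nonsingular everywhere. This holds in all H\"older norms below the Lipschitz norm in $y$. In
the Lipschitz norm and in $C^1$, the fields admitting $N$ sources are dense on $2N+2$ consecutive sites and on no
more. The background and the spectral parameters of the approximating solitons depend on the target and on the
accuracy, and we have not estimated how many exponentials are needed.

Theorem \ref{thm:interp} concerns a finite set of sites, and does not assert a nonsingular continuation to the
whole lattice. For globally nonsingular solutions with $N$ sources, Proposition \ref{prop:static} gives $C^1$
density on $P\le N$ sites, and Theorem \ref{thm:rigid} excludes it for $P\ge2N+3$. We leave the intermediate
range open. It would also be interesting to know which parts of Theorem \ref{thm:dense} survive under periodic
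reductions, and for the higher equations of the hierarchy of \cite{LZL}.

\end{document}
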